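\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\sEnd}{\underline{End}}
\DeclareMathOperator{\smod}{\underline{mod}}

\title[Deformed preprojective algebras]{Deformed preprojective algebras of
type $L$: derived equivalences and stable equivalences}
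\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holm and Zimmermann used K\"ulshammer spaces to separate many of the deformed
preprojective algebras of type $L_n$ up to stable equivalence of Morita type.
We separate all of them, by their first Hochschild cohomology, and we then
remove the hypothesis of Morita type. Over an algebraically closed field and for
$n\ge2$, every basic algebra without semisimple factor which is stably
equivalent to a deformed preprojective algebra of type $L_n$ is again such an
algebra. The two are isomorphic if the equivalence is of Morita type, if the
characteristic is not $2$, or if the deformation has small order. Some condition
of this kind is necessary: in characteristic $2$ and for every $n\ge3$, the
preprojective algebra of type $L_n$ and its socle deformation are stably
equivalent, although no stable equivalence of Morita type exists between them.
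\end{abstract}

\maketitle

\section{Introduction}

The preprojective algebra of a connected graph is finite-dimensional when the
graph is a Dynkin diagram of type $A$, $D$ or $E$, or the graph $L_n$, a line
with $n$ vertices and a loop at one end. Bia\l kowski, Erdmann and
Skowro\'nski \cite{BES1} deformed these algebras at one vertex, and they
characterised the resulting class by a property of the third syzygy. This
property can be expressed in the stable module category, which raises the
question of how much of the algebra that category remembers.

We study this question in type $L$. Let $K$ be a field, let $n\ge2$ and let
$p\in K[X]$. The \emph{deformed preprojective algebra} $L_n^p$ is given by the
quiver with vertices $0,\dots,n-1$, a loop $\eps$ at $0$, and arrows
$a_i\colon i\to i+1$ and $\ol a_i\colon i+1\to i$ for $0\le i\le n-2$, with
relations
$$\eps^2+a_0\ol a_0+\eps^3p(\eps)=0,\qquad \eps^{2n}=0,\qquad
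\ol a_{n-2}a_{n-2}=0,$$
$$a_i\ol a_i+\ol a_{i-1}a_{i-1}=0\quad(1\le i\le n-2).$$
We shall use the following two results.

\medskip\noindent
{\bf Theorem.} (\cite[Theorem 1.2]{BES1}, \cite[Theorem 2]{BES2})
{\em Let $K$ be algebraically closed.

(i) A basic connected selfinjective algebra with Nakayama functor $\nu$ is a
deformed preprojective algebra of a graph of type $A$, $D$, $E$ or $L$ if and
only if $\Omega^3S\cong\nu^{-1}S$ for all non-projective simple modules $S$.

(ii) In characteristic different from $2$ one has $L_n^p\cong L_n^0$. In
characteristic $2$ one has $L_n^p\cong L_n^{X^{2j}}$ for some $0\le j\le n-1$.}
\medskip

Holm and Zimmermann \cite[Theorem 1.1]{HZ} showed, over a perfect field of
characteristic $2$, that $n$ is invariant under derived equivalence and under
stable equivalence of Morita type. They also showed that $L_n^{X^{2j}}$ and
$L_n^{X^{2k}}$ are inequivalent in both senses for $j\ne k$, except possibly when
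$\{j,k\}=\{n-2r,n-2r-1\}$ for some $r\ge1$. Higher K\"ulshammer spaces separate
some of these exceptional pairs, but not all. The pairs $\{0,1\}$ for $n=3$ and
$\{2,3\}$ for $n=5$ are explicitly left open in \cite{HZ}, and we know of no
later work which settles the problem.

By a \emph{stable equivalence} we mean any $K$-linear equivalence of stable
module categories; it is not assumed to preserve triangles. In characteristic
$2$, let $j(p)$ be the least $j\le n-2$ such that $X^{2j}$ has a non-zero
coefficient in $p$, and put $j(p)=n-1$ if there is none. Thus $j(X^{2j})=j$ for
$0\le j\le n-1$. Our first result removes all the exceptions above.

\begin{Theorem}\label{thmA}
Let $K$ be any field of characteristic $2$ and let $p,q\in K[X]$.
\begin{enumerate}
\item[(a)] $\dim_K HH^1(L_n^p)=n+j(p)+1$.
\item[(b)] If $L_n^p$ and $L_n^q$ are derived equivalent or stably equivalent of
Morita type, then $j(p)=j(q)$. In particular the algebras $L_n^{X^{2j}}$,
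$0\le j\le n-1$, are pairwise inequivalent in both senses.
\item[(c)] If $L_n^p$ and $L_n^q$ are stably equivalent and $2j(p)+2<n$, then
$j(p)=j(q)$.
\end{enumerate}
\end{Theorem}

The second result compares $L_n^p$ with all finite-dimensional algebras.

\begin{Theorem}\label{thmB}
Let $K$ be algebraically closed, and let $B$ be a basic algebra without
semisimple direct factor which is stably equivalent to $L_n^p$. Then
$B\cong L_n^q$ for some $q\in K[X]$. Moreover, $B\cong L_n^p$ in each of the
following cases:
\begin{enumerate}
\item[(a)] the equivalence is of Morita type;
\item[(b)] the characteristic of $K$ is not $2$;
\item[(c)] the characteristic of $K$ is $2$ and $2j(p)+2<n$.
\end{enumerate}
In particular, every algebra derived equivalent to $L_n^p$ is Morita equivalent
to it.
\end{Theorem}

The third result shows that the conclusion $B\cong L_n^p$ is false in general.

\begin{Theorem}\label{thmC}
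Let $K$ be algebraically closed of characteristic $2$ and let $n\ge3$. There is a
stable equivalence between $L_n^{X^{2n-4}}$ and $L_n^0$ which sends simple
modules to simple modules. These two symmetric algebras are not stably equivalent
of Morita type.
\end{Theorem}

We are not aware of an earlier pair of connected symmetric algebras over an
algebraically closed field which are stably equivalent but not stably equivalent
of Morita type. Our theorems complete the classification up to derived
equivalence and up to stable equivalence of Morita type over algebraically closed
fields. For arbitrary stable equivalences in characteristic $2$ and $n\ge4$, some
cases remain open; see Remark~\ref{open}.

The Hochschild cohomology of the undeformed algebra $L_n^0$ was computed in
\cite{Eu,AJ,AJS}. Hochschild cohomology has been used to separate closely related
selfinjective algebras by Al-Kadi \cite{AK} and by Taillefer \cite{Ta}, among
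others. A closure theorem for Brauer graph algebras, analogous to
Theorem~\ref{thmB} but proved by other methods, is in \cite{CLLX}. Stable
equivalences between socle equivalent algebras of tilted type were constructed by
Skowro\'nski and Yamagata \cite{SY}. Our proof of Theorem~\ref{thmC} starts from
Riedtmann's idea \cite{Rd} that a socle deformation perturbs a mesh relation. The
new point is that in a tube the perturbation can be pushed off to infinity.

In Section~\ref{sec2} we describe $\Omega^3$ by an explicit involution. In
Section~\ref{sec3} we compute $HH^1$. Section~\ref{sec4} treats arbitrary stable
equivalences and completes the proofs of Theorems~\ref{thmA} and~\ref{thmB}.
Theorem~\ref{thmC} is proved in Section~\ref{sec5}.

\section{The third syzygy of the deformed preprojective algebras}\label{sec2}

Algebras and modules are finite-dimensional, and modules are right modules. Paths
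are composed from left to right and maps from right to left. We write $M^\phi$
for the twist of a module $M$ by an automorphism $\phi$. For a symmetric algebra
one has $\tau\cong\Omega^2$, and $\Omega$ is a Serre functor of the stable
category, that is, $\sHom(M,\Omega N)$ is naturally dual to $\sHom(N,M)$. By
uniqueness of Serre functors, a stable equivalence between symmetric algebras
commutes with $\Omega$ up to natural isomorphism.

\subsection{A central element and an involution}

Let $A=L_n^p$, let $P_i=e_iA$, and let $S_i$ be the top of $P_i$. Put
$h(X)=X^2+X^3p(X)$. After replacing $\ol a_i$ by $(-1)^{i+1}\ol a_i$, the
defining relations are $\eps^{2n}$ and
$$r_0=a_0\ol a_0-h(\eps),\qquad r_i=a_i\ol a_i-\ol a_{i-1}a_{i-1}\quad
(1\le i\le n-1),$$
where $a_{n-1}=\ol a_{n-1}=0$. The relations $r_i$ imply that
$z=\sum_{i=0}^{n-2}a_i\ol a_i$ is central, with $ze_0=h(\eps)$ and $ze_{n-1}=0$.

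Let $R=K[[\eps]]$. We also write $z$ for $h(\eps)\in R$, and we put
$C=K[[z]]\subset R$. Then $R$ maps to $e_0Ae_0$ and $C$ maps to the centre of
$A$. The \emph{order} of an element of $R$, or of a quotient of $R$, is its order
in $\eps$. The following facts are contained in \cite[Section 3]{HZ}; part (b) is
read off from the basis of paths given there.

\begin{Lemma}\label{facts}
\begin{enumerate}
\item[(a)] $A$ is symmetric, $\dim e_iAe_l=2(n-\max(i,l))$, and the centre of $A$
has dimension $2n$.
\item[(b)] As a left $R$-module, $e_0Ae_l\cong R/(\eps^{2(n-l)})$, with generator
$w_l=a_0\cdots a_{l-1}$. The socle of $P_0$ is $K\eps^{2n-1}$.
\item[(c)] The elements $e_0,\dots,e_{n-1},\eps,\eps^3,\dots,\eps^{2n-1}$ give a
basis of $A/[A,A]$, and $z^le_0\in[A,A]$ for $l\ge1$.
\end{enumerate}
\end{Lemma}

By the Weierstrass preparation theorem, $h(X)-z$ is a unit of $C[[X]]$ times a
polynomial $X^2-bX+b_0$ with $b,b_0\in zC$. Hence $R=C\oplus C\eps$, and
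$\sigma(\eps)=b-\eps$ defines a $C$-automorphism of $R$ with $\sigma^2=\id$. In
$R[[X]]$ we have
\begin{equation}\label{weier}
h(X)-h(\eps)=\text{unit}\cdot(X-\eps)(X-\sigma(\eps)).
\end{equation}
Suppose that the characteristic is $2$. Then $\sigma(\eps)-\eps=b$, and
differentiating \eqref{weier} shows that $b$ has the same order as $h'(\eps)$.
Therefore
\begin{equation}\label{ordb}
b\in z^{j(p)+1}C,\qquad\text{and $b$ has order exactly $2j(p)+2$ if
$j(p)\le n-2$.}
\end{equation}

In any characteristic, an automorphism $\phi$ of $R$ with $\phi(z)=vz$ and
$v\in C^\times$ induces an automorphism of $A$, given by
$$\eps\mapsto\phi(\eps),\qquad a_i\mapsto va_i,\qquad \ol a_i\mapsto\ol a_i.$$
In particular $\sigma$ induces an automorphism of $A$, again denoted by $\sigma$,
which fixes all arrows except the loop.

\begin{Lemma}\label{connected}
If $K$ is algebraically closed, then $\sigma$ lies in the identity component
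$\Aut^0(A)$ of the automorphism group of $A$.
\end{Lemma}

\begin{proof}
If the characteristic is not $2$, then $R=K[[s]]$ with $s^2=z$ and
$\sigma(s)=-s$. The automorphisms $s\mapsto\lambda s$, $\lambda\in K^\times$,
join $\id$ to $\sigma$.

Let the characteristic be $2$. If $b=0$, then $\sigma=\id$. Otherwise $K((\eps))$
is a separable quadratic extension of $K((z))$. It is generated by an element $y$
with $y^2+y=f\in K((z))$ and $\sigma(y)=y+1$. Adding elements of $K((z))$ to $y$
removes leading pole terms of even order from $f$, and every element of $C$ has
the form $x^2+x$ with $x\in C$. So we may assume that $f$ has a pole of odd order
$m$ in $z$. Then $f=w^{-m}$ for some $w$ with $C=K[[w]]$, and $R=K[[s]]$ for
$s=yw^{(m+1)/2}$. For $\lambda\in K$ put
$$\phi_\lambda(w)=w\bigl(1+(\lambda^2+\lambda)w^m\bigr)^{-1/m},\qquad
\phi_\lambda(y)=y+\lambda.$$
This respects the equation $y^2+y=w^{-m}$, so it defines an automorphism of
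$K((\eps))$ preserving $C$ and $R$. The coefficients of $\phi_\lambda(w)$ and
$\phi_\lambda(s)$ are polynomials in $\lambda$. We obtain a morphism from the
affine line to $\Aut(A)$ with $\phi_0=\id$ and $\phi_1=\sigma$.
\end{proof}

\subsection{A bimodule resolution}

It is known from \cite{BES1,BES2} that the third syzygy of the bimodule $A$ is a
twist of $A$. We need the twist explicitly for every $p$, so we include a proof.
Put
$$\bP_0=\bP_2=\bigoplus_iAe_i\otimes_Ke_iA,\qquad
\bP_1=\bigoplus_{\alpha\colon i\to l}Ae_i\otimes_Ke_lA,$$
where $\alpha$ runs through the arrows. For a bimodule $N$, let $[A,N]_\sigma$ be
the span of the elements $ax-x\sigma(a)$ with $a\in A$ and $x\in N$. It suffices
here to let $a$ run through the vertices and the arrows.

\begin{Proposition}\label{resolution}
There is an exact sequence of bimodules
$$0\to{}_1A_\sigma\to\bP_2\to\bP_1\to\bP_0\to A\to0.$$
For every bimodule $N$, the cokernel of
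$\Hom_{A^e}(\bP_1,N)\to\Hom_{A^e}(\bP_2,N)$ is naturally isomorphic to
$N/[A,N]_\sigma$. On $\smod A$ there is a natural isomorphism
$\Omega^3\cong(-)^\sigma$. In particular $\Omega^3S_i\cong S_i$ for all $i$.
\end{Proposition}

\begin{proof}
Let $I$ be the ideal of relations in the path algebra. The standard presentation
$\bP_1\to\bP_0\to A\to0$ has left-hand kernel $I/I^2$, embedded in $\bP_1$ by the
universal derivation; see \cite{BK}. Modulo the $r_i$ we have
$$h(\eps)^n=z^ne_0=a_0\cdots a_{n-2}\,z\,\ol a_{n-2}\cdots\ol a_0=0.$$
Thus $\eps^{2n}\in(r_0,\dots,r_{n-1})+\eps I$. By Nakayama's lemma the $r_i$
generate $I/I^2$. This defines $\bP_2\to\bP_1$ and gives exactness at $\bP_1$.

Identify $\Hom_{A^e}(\bP_2,N)$ with $\bigoplus_ie_iNe_i$. In the image of
$\Hom_{A^e}(\bP_1,N)$, the summands belonging to $a_i$ and $\ol a_i$ contribute
the elements $x\ol a_i-\ol a_ix$ with $x\in e_iNe_{i+1}$ and $a_ix-xa_i$ with
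$x\in e_{i+1}Ne_i$. The loop contributes the image of the operator
$(h(t_1)-h(t_2))/(t_1-t_2)$ on $e_0Ne_0$, where $t_1$ and $t_2$ are left and
right multiplication by $\eps$. By \eqref{weier} this is the image of
$t_1-\sigma(t_2)$. Hence the cokernel is $N/[A,N]_\sigma$.

Let $U$ be the kernel of $\bP_2\to\bP_1$, and take $N=A\otimes_KA$. Since $A^e$
is symmetric, $N$ is injective and the cokernel is
$\Hom_{A^e}(U,N)\cong\Hom_K(U,K)$. On the other hand,
$x\otimes y\mapsto y\sigma(x)$ identifies $N/[A,N]_\sigma$ with ${}_1A_\sigma$.
As $A$ is symmetric and $\sigma^2=\id$, we get $U\cong{}_1A_\sigma$. The sequence
splits as a sequence of left modules, so applying $M\otimes_A-$ gives
$\Omega^3M\cong M^\sigma$, naturally in $M\in\smod A$.
\end{proof}

\section{Hochschild cohomology and stable equivalences of Morita type}
\label{sec3}

In this section $K$ is any field of characteristic $2$.

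\begin{proof}[Proof of Theorem~\ref{thmA}(a) and (b)]
The space $HH^1(A)$ is the middle cohomology of
$$\Hom_{A^e}(\bP_0,A)\to\Hom_{A^e}(\bP_1,A)\to\Hom_{A^e}(\bP_2,A).$$
By Lemma~\ref{facts}(a) these spaces have dimensions $n(n+1)$, $2n^2$ and
$n(n+1)$. The kernel of the first map is the centre, of dimension $2n$. If $d$
denotes the dimension of the cokernel $A/[A,A]_\sigma$ of the second map, then
$$\dim HH^1(A)=2n^2-\bigl(n(n+1)-2n\bigr)-\bigl(n(n+1)-d\bigr)=d.$$
Now $\sigma$ fixes all generators except $\eps$, and $e_0Ae_0$ is commutative.
With $j=j(p)$, we deduce from \eqref{ordb} that
$$[A,A]_\sigma=[A,A]+b\,e_0Ae_0=[A,A]+z^{j+1}e_0Ae_0.$$
The elements $z^le_0$ and $z^l\eps$ with $0\le l\le n-1$ form a basis of
$e_0Ae_0$. So Lemma~\ref{facts}(c) shows that the $e_i$ and the $z^l\eps$ give a
basis of $A/[A,A]$. Consequently $A/[A,A]_\sigma$ has the basis
$e_0,\dots,e_{n-1},\eps,z\eps,\dots,z^j\eps$, and $d=n+j+1$.

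Part (b) follows, because $HH^i$ for $i\ge1$ is invariant under derived
equivalences \cite{Ri} and under stable equivalences of Morita type between
selfinjective algebras \cite{Po,Xi}.
\end{proof}

\begin{Remark}\label{normal}
If $K$ is algebraically closed, part (a) identifies the integer in the
classification of \cite{BES2}: one has $L_n^p\cong L_n^{X^{2j(p)}}$.
\end{Remark}

\section{Arbitrary stable equivalences}\label{sec4}

A stable equivalence need not preserve Hochschild cohomology. Between symmetric
algebras it does commute with $\Omega^3$, and we now exploit this.

\subsection{Deformations of small order}

Let $K$ be any field of characteristic $2$. Suppose that $M\cong M^\sigma$ and
that $\sEnd(M)$ is commutative. Any isomorphism $u\colon M\to M^\sigma$ gives an
automorphism $\gamma_M(f)=u^{-1}fu$ of $\sEnd(M)$, and it does not depend on $u$.
By Proposition~\ref{resolution}, stable equivalences between our algebras
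preserve $\gamma_M$. We shall evaluate it on $W=P_0/\eps^nP_0$. Let
$\kappa\in\{0,1\}$ be the residue of $n$ modulo $2$.

\begin{Lemma}\label{hook}
\begin{enumerate}
\item[(a)] $\sEnd(W)=R/(\eps^n)$, $W\cong W^\sigma$, and
$\gamma_W(\eps)=\eps+b$.
\item[(b)] $\dim\Ext^1_A(W,W)\le\kappa$.
\item[(c)] Every nilpotent natural endomorphism $\zeta$ of the identity functor
of $\smod A$ satisfies $\zeta_W\in(\eps^2)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Left multiplication identifies $\End(W)$ with $We_0=R/(\eps^n)$. Every map
$W\to P_0$ sends the generator to an element killed by $\eps^n$, hence into
$\eps^nP_0$. So no non-zero endomorphism of $W$ factors through a projective
module. The map $\sigma$ itself induces $W\cong W^\sigma$, which gives the
formula for $\gamma_W$.

(b) The space $\Ext^1(W,W)$ is a quotient of $\Hom(\eps^nP_0,W)$. Put
$l=\lceil n/2\rceil$, so that $\eps^nw_l=0$ and $We_l\cong R/(\eps^{n-\kappa})$.
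A homomorphism $\eps^nP_0\to W$ sends $\eps^n$ to some $y\in R/(\eps^n)$ with
$yw_l=0$. Hence $y\in(\eps^{n-\kappa})$.

(c) Let $U$ be the uniserial module with basis $x$, $x\eps$, $x\eps a_0$, where
$x=xe_0$ and all other non-trivial paths annihilate $x$. Then $\End(U)=K$, so
$\zeta_U=0$. As in (a), no non-zero map $W\to U$ factors through a projective
module, so $\sHom(W,U)=R/(\eps^2)$. Naturality of $\zeta$ with respect to the
surjection $W\to U$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(c)]
Suppose that $j=j(p)$ and $k=j(q)$ are different. Interchanging $p$ and $q$ if
necessary, we may assume $j<k$ and $2j+2<n$. Let $V$ be the $L_n^q$-module
corresponding to the $L_n^p$-module $W$. By Lemma~\ref{hook} and \eqref{ordb} we
have an identification $\sEnd(V)=K[t]/(t^n)$ such that
\begin{equation}\label{orderV}
\gamma_V(t)-t\ \text{ is non-zero of order $2j+2$ in $t$.}
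\end{equation}
Moreover $\dim\Ext^1(V,V^\sigma)\le\kappa$, and the central element $z$ of
$L_n^q$ acts on $V$ as an element of $(t^2)$. From now on $z$, $b$, $C$ and
$\sigma$ refer to $L_n^q$.

The $C$-linear map $\partial\colon R\to R$ with $\partial(1)=0$ and
$\partial(\eps)=1$ satisfies
$\partial(xy)=\partial(x)\sigma(y)+x\partial(y)$. It kills $z$ and preserves
$z^nR$. So it induces a map $\partial$ on $L_n^q$ which obeys the same rule and
vanishes on the vertices and on the other arrows. Comparing values on generators
gives $\sigma=\id+b\partial$.

For a module $M$, the formula
$(m,m')x=(mx,\ m'\sigma(x)+mz^\kappa\partial(x))$ defines an extension of $M$ by
$M^\sigma$, whose class lies in $z^\kappa\Ext^1(M,M^\sigma)$. It splits if $M$ is
projective. It also splits for $M=V$, since $z$ acts nilpotently on a space of
dimension at most $\kappa$. In both cases we obtain a linear map
$\eta\colon M\to M$ with
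\begin{equation}\label{eta}
\eta(mx)=\eta(m)\sigma(x)+mz^\kappa\partial(x).
\end{equation}
Note that $\eta$ commutes with $z$. If $f\colon M\to M'$ is a homomorphism
between two such modules, then $[\eta,f]=\eta f-f\eta$ is a homomorphism
$M\to M'^\sigma$.

Write $b=z^\kappa b_1$, where $b_1\in z^{k+1-\kappa}C\subset zC$. By \eqref{eta},
$u=\id+b_1\eta$ is an isomorphism $V\to V^\sigma$. For $f\in\End(V)$ put
$D(f)=u^{-1}[\eta,f]$. The identity $[\eta,gf]=[\eta,g]f+g[\eta,f]$ shows that
$D$ preserves the maps which factor through projective modules. On $\sEnd(V)$ we
therefore have
$$f-\gamma_V(f)=b_1D(f),\qquad D(gf)=D(g)f+\gamma_V(g)D(f).$$
Since $\gamma_V(t)\equiv t$ modulo $t^2$, the second formula gives
$0=D(t^n)=nt^{n-1}D(t)$. Hence $D(t)\in(t^\kappa)$. The first formula now shows
that $\gamma_V(t)-t$ has order at least $2(k+1-\kappa)+\kappa\ge2j+3$. This
contradicts \eqref{orderV}.
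\end{proof}

\subsection{Images of simple modules}

For the rest of this section $K$ is algebraically closed, of any characteristic.
Dugas \cite{Du} showed that stable equivalences of Morita type between
selfinjective algebras preserve modules with open orbits. The next statement is
of a similar nature. It concerns only simple modules, but it needs no bimodules.

\begin{Proposition}\label{rigid}
Let $\Lambda$ and $B$ be selfinjective algebras without semisimple direct factor,
and let $F\colon\smod B\to\smod\Lambda$ be a stable equivalence. If $T$ is the
indecomposable module corresponding to a simple $B$-module, then $T^\phi\cong T$
for all $\phi\in\Aut^0(\Lambda)$.
\end{Proposition}

\begin{proof}
Let $T=T_1,\dots,T_r$ correspond to the simple $B$-modules. Then
$\dim\sHom(T_i,T_l)=\delta_{il}$. Moreover every non-projective module has a
stably non-zero map to some $T_l$, because this is true over $B$. If $Q_l$ is the
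projective cover of $T_l$, then
$$\dim\sHom(T^\phi,T_l)=\dim\Hom(T^\phi,T_l)+\dim\Hom(T^\phi,\Omega T_l)
-\dim\Hom(T^\phi,Q_l).$$
The last term is independent of $\phi\in\Aut^0(\Lambda)$, since $Q_l$ is
injective and a connected group fixes the isomorphism classes of simple modules.
The other two terms are upper semicontinuous in $\phi$. Choose an open
neighbourhood $O$ of $\id$ on which, for every $l$, neither of them exceeds its
value at $\id$.

For $\phi\in O$ we get $\sHom(T^\phi,T_l)=0$ for $l\ne1$, and therefore
$\sHom(T^\phi,T)\ne0$. The formula for $l=1$ now forces
$\dim\Hom(T^\phi,T)=\dim\End(T)$. So the spaces $\Hom(T^\phi,T)$ form a vector
subbundle of the trivial bundle $O\times\End_K(T)$. The identity of $T$ extends
to a local section, which is invertible near $\id$. The subgroup
$\{\phi\mid T^\phi\cong T\}$ of $\Aut^0(\Lambda)$ thus contains a non-empty open
set, and so it is the whole group.
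\end{proof}

\subsection{Algebras stably equivalent to $L_n^p$}

To recognise the graph from the stable category we use a form with values in
$\mathbb F_2$. For modules over a selfinjective algebra put
$$\beta(M,N)=\sum_{i=0}^2\dim\sHom(\Omega^iM,N)\pmod2.$$
Let $\mathcal P$ be the class of modules $M$ with $\Omega^3M\cong M$ in the
stable category.

\begin{Lemma}\label{form}
Let $\Lambda$ be a basic weakly symmetric algebra without semisimple direct
factor, all of whose simple modules lie in $\mathcal P$. Let $E$ be the adjacency
matrix of its quiver. If $M,N\in\mathcal P$ have dimension vectors $\mathbf m$
and $\mathbf n$, then $\beta(M,N)\equiv\mathbf mE\mathbf n^{\rm t}$ modulo $2$.
\end{Lemma}

\begin{proof}
Let $M\in\mathcal P$. The long exact sequence obtained by applying $\sHom(M,-)$
to the triangle of a short exact sequence repeats after nine terms. The
dimensions of nine consecutive terms therefore have an even sum, and
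$\beta(M,-)$ is additive on short exact sequences. In the same way $\beta(-,N)$
is additive for $N\in\mathcal P$. So it suffices to treat simple modules $S_i$
and $S_l$. The module $\Omega^2S_i\cong\Omega^{-1}S_i$ has top $S_i$, and hence
$\beta(S_i,S_l)=\delta_{il}+E_{il}+\delta_{il}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $A=L_n^p$. A non-split extension $M$ of $S_i$ by $S_l$ is not projective, so
the maps $S_l\to M\to S_i$ are stably non-zero. Every non-projective module has a
stably non-zero map to a simple module. It follows that $\smod A$ is
indecomposable and not semisimple. Thus $B$ is connected, and it is not a
Nakayama algebra with radical square zero.

By Reiten's theorem \cite{Re}, each block of an algebra stably equivalent to a
selfinjective algebra is selfinjective or is a Nakayama algebra with radical
square zero. So $B$ is selfinjective, of Loewy length at least $3$. A stable
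equivalence between connected selfinjective algebras of Loewy length at least $3$
commutes with $\Omega$ and $\tau$ on objects \cite[Section X.1]{ARS}.

Let $S$ be a simple $B$-module and let $T$ be the corresponding $A$-module.
Proposition~\ref{resolution}, Lemma~\ref{connected} and Proposition~\ref{rigid}
give $\Omega^3T\cong T^\sigma\cong T$. Also $\tau T\cong\Omega^2T$. Hence
$\Omega^3S\cong S$ and $\Omega^2\nu S\cong\tau S\cong\Omega^2S$, so that
$\nu S\cong S$. By \cite[Theorem 1.2]{BES1}, $B$ is a deformed preprojective
algebra of a graph $\Delta$ of type $A$, $D$, $E$ or $L$. Its quiver has the same
adjacency matrix as $\Delta$.

The equivalence preserves $\mathcal P$ and $\beta$, and Lemma~\ref{form} applies
to both algebras. If $\Delta$ had no loop, then $\beta(M,M)$ would vanish for all
$M\in\mathcal P$. But $\beta(S_0,S_0)=1$ over $A$, so $\Delta=L_m$ for some $m$.
The adjacency matrix of $L_m$ has determinant $\pm1$, as one sees by deleting the
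last two vertices and using induction. So the matrix
$(\beta(M,N))_{M,N\in\mathcal P}$ has rank $m$ over $B$ and rank $n$ over $A$.
Therefore $m=n$ and $B\cong L_n^q$ for some $q$.

In characteristic different from $2$ we have $L_n^q\cong L_n^p$ by
\cite[Theorem 2]{BES2}. In characteristic $2$, cases (a) and (c) follow from
Theorem~\ref{thmA} and Remark~\ref{normal}. Finally, an algebra derived
equivalent to $A$ has the same centre, is symmetric, and is stably equivalent of
Morita type to $A$ \cite{Ri}. So case (a) applies to its basic algebra.
\end{proof}

\section{A stable equivalence which is not of Morita type}\label{sec5}

Throughout this section $K$ is algebraically closed of characteristic $2$ and
$n\ge3$. We put $A=L_n^0$ and $A'=L_n^{X^{2n-4}}$. The element $a_0\ol a_0$
equals $\eps^2$ in $A$ and $\eps^2+\eps^{2n-1}$ in $A'$. So the two algebras have
a common quotient $\ol A$ by the one-dimensional ideal $K\eps^{2n-1}$.

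\subsection{Comparing the two stable categories}

The only indecomposable $A$-module which is not an $\ol A$-module is $P_0$, and
the same holds for $A'$ and $P_0'=e_0A'$. The modules $P_1,\dots,P_{n-1}$ are
$\ol A$-modules and are projective over both algebras. Let $\cM$ be the category
formed by one representative of each of the remaining indecomposable
$\ol A$-modules. Let $\cI$ and $\cI'$ be the ideals of maps which factor through
a projective module over $A$ and over $A'$ respectively. The two stable
categories are the additive hulls of
$$\cC=\cM/\cI\qquad\text{and}\qquad\cC'=\cM/\cI'.$$
It suffices to construct an isomorphism $\cC'\to\cC$ which is the identity on
objects. In all these categories the radical maps are the non-isomorphisms.

Put $Z_0=\rad P_0$, $Y_0=P_0/\soc P_0=e_0\ol A$ and $H=\rad P_0/\soc P_0$. Let
$\iota\colon Z_0\to H$ and $\pi\colon H\to Y_0$ be the canonical maps, and put
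$\theta=\pi\iota$. Let $\delta\colon Z_0\to Y_0$ be the map with simple image
given by $\delta(\eps)=\eps^{2n-2}$ and $\delta(a_0)=0$. Finally, let $\cI_0$ be
the ideal of $\cM$ generated by the maps which factor through
$P_1,\dots,P_{n-1}$ and by the composites of $\theta$ with radical maps on either
side.

\begin{Lemma}\label{ideals}
We have $\cI=\cI_0+K\theta$ and $\cI'=\cI_0+K(\theta+\delta)$. Both
$\cC(Z_0,Y_0)$ and $\cC'(Z_0,Y_0)$ are one-dimensional and spanned by $\delta$.
\end{Lemma}

\begin{proof}
By Proposition~\ref{resolution}, the $A$-module $Z_0$ is generated by $\eps$ and
$a_0$, subject to the single relation $\eps\cdot\eps+a_0\cdot\ol a_0=0$. The
generators $\eps+\eps^{2n-2}$ and $a_0$ of $\rad P_0'$ satisfy this relation.
Comparing dimensions gives an isomorphism $Z_0\cong\rad P_0'$. Under it, the
canonical map $\rad P_0'\to Y_0$ becomes $\theta+\delta$.

A map from an $\ol A$-module to $P_0$ has image in the radical, and a map from
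$P_0$ to an $\ol A$-module kills the socle. Hence $\cI$ is generated by $\theta$
and the maps through $P_1,\dots,P_{n-1}$, that is, $\cI=\cI_0+K\theta$. Likewise
$\cI'=\cI_0'+K(\theta+\delta)$, where $\cI_0'$ is defined using $\theta+\delta$.

If $\delta$ belonged to $\cI$ or $\cI'$, it would extend to $P_0$ or $P_0'$. The
image $y\in Y_0e_0$ of $e_0$ would then have order $2n-3$ and satisfy $ya_0=0$.
This is impossible by Lemma~\ref{facts}(b). Over either algebra we have
$Z_0\cong\Omega S_0$ and $Y_0\cong\Omega^{-1}S_0\cong\Omega Z_0$. So
$\sHom(Z_0,Y_0)$ is dual to $\sEnd(Z_0)=K$, and $\delta$ spans it. Serre duality
also shows that the composite of $\delta$ with any radical map, on either side,
is zero in $\cC$ and in $\cC'$.

It follows that $\cI_0\subset\cI'$ and $\cI_0'\subset\cI$. Since
$\theta\notin\cI'$ and $\theta+\delta\notin\cI$, we obtain
$\cI_0=\cI\cap\cI'=\cI_0'$.
\end{proof}

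Put $\cD=\cM/\cI_0$. The categories $\cD$, $\cC$ and $\cC'$ have the same
morphism spaces, except for the pair $(Z_0,Y_0)$.

\subsection{A tube of rank three}

\begin{Lemma}\label{tube}
The module $Z_0$ lies at the mouth of a tube of rank $3$ in the stable
Auslander--Reiten quiver of $A$.
\end{Lemma}

\begin{proof}
The algebra $e_{n-2}Ae_{n-2}$ has the basis $e_{n-2},x,y,xy$, where
$x=ze_{n-2}$ and $y=\ol a_{n-3}\cdots\ol a_0\eps w_{n-2}$; see
\cite[Section 3]{HZ}. Here $x^2=0$ and $y^2=x^{2n-3}=0$, since $n\ge3$. So this
algebra is $K[x,y]/(x^2,y^2)$, and $A$ is representation-infinite. By Auslander's
theorem \cite[Section VI.1]{ARS}, all its Auslander--Reiten components are
infinite. The same is true of the stable components, because $\rad P_i$ and
$P_i/\soc P_i$ remain connected through $\rad P_i/\soc P_i$.

For $A$ we have $\sigma=\id$. Hence $\Omega^3\cong\id$, so that
$\Omega\cong\tau^{-1}$ and $\tau^3\cong\id$. An infinite stable component
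containing a $\tau$-periodic module is a tube \cite{HPR}. The tube of $Z_0$ has
rank $3$, because $Z_0$ and $\tau^{-1}Z_0=Y_0$ have different tops.

The almost split sequence starting in $Z_0$ has middle term $P_0\oplus H$, so it
remains to see that $H$ is indecomposable. Otherwise $H$ has two summands, with
tops $S_0$ and $S_1$. The first contains an element of order $1$ in $He_0$, and
hence all of $He_0$. The second contains $va_0$ for some $v\in R^\times$, and
hence the non-zero element $va_0\ol a_0=v\eps^2$ of $He_0$. This is a
contradiction.
\end{proof}

Let $\cdots\to Z_2\to Z_1\to Z_0$ be the coray ending in $Z_0$, so that $Z_m$ has
quasi-length $m+1$. Put $Y_m=\tau^{-1}Z_m\cong\Omega Z_m$. Then $Y_1=H$, and no
$Y_m$ is isomorphic to any $Z_l$. Starting with $u_0=\iota$ and $d_0'=\pi$,
choose irreducible maps inductively so that for $m\ge1$ there are
Auslander--Reiten triangles
\begin{equation}\label{AR}
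Z_m\xrightarrow{\ \iota_m=(u_m,\,d_m)^{\rm t}\ }Y_{m+1}\oplus Z_{m-1}
\xrightarrow{\ \pi_m=(d_m',\,u_{m-1})\ }Y_m\longrightarrow\Omega^{-1}Z_m.
\end{equation}
Let $f$ be a map with the same source and target as one of the $u_m$, $d_m$,
$d_m'$. Modulo $\rad^2$ it is a multiple of that irreducible map, and we denote
the scalar by $c(f)$.

\begin{Lemma}\label{ell}
For every $m\ge0$ there is a linear form $\ell_m$ on $\cD(Z_m,Y_m)$ such that,
for all radical maps $f\colon Z_m\to M$ and $g\colon M\to Y_m$ in $\cD$,
$$\ell_m(gf)=\begin{cases}c(g)c(f)&\text{if $M=Y_{m+1}$, or if $m\ge1$ and
$M=Z_{m-1}$,}\\0&\text{otherwise.}\end{cases}$$
Moreover $\ell_0(\theta)=1$ and $\ell_0(\delta)=0$.
\end{Lemma}

\begin{proof}
Let $m=0$, and let $M$ be any indecomposable $\ol A$-module. The almost split
sequence starting in $Z_0$ shows that every non-isomorphism $Z_0\to M$ factors
through $\iota$, and that every non-isomorphism $M\to Y_0$ factors through $\pi$.
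Every module map $Z_0\to Y_0$ is $\pi\chi\iota$ for a unique $\chi\in\End(H)$,
since it kills the socle and is not surjective. Define $\ell_0(\pi\chi\iota)$ to
be the residue of $\chi$ in $K$. The formula then holds for module maps and all
such $M$. Taking for $M$ the modules $Z_0,Y_0,P_1,\dots,P_{n-1}$ shows that
$\ell_0$ vanishes on $\cI_0$. Clearly $\ell_0(\theta)=1$, and $\ell_0(\delta)=0$
because $\delta$ has simple image.

Let $m\ge1$, so that $\cD(Z_m,Y_m)=\cC(Z_m,Y_m)$. By \eqref{AR} every element of
this space has the form $\pi_m\chi\iota_m$. Let $\lambda,\mu\in K$ be the
residues of the two diagonal entries of $\chi$, and put
$\ell_m(\pi_m\chi\iota_m)=\lambda+\mu$. To see that this is well defined, suppose
that $\pi_m\chi\iota_m=0$. Then $\chi\iota_m=\iota_m\xi$ for some
$\xi\in\cC(Z_m,Z_m)$. Comparing both sides modulo $\rad^2$ shows that $\lambda$
and $\mu$ both equal the residue of $\xi$, so $\lambda+\mu=0$. The formula
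follows by factoring $f$ through $\iota_m$ and $g$ through $\pi_m$.
\end{proof}

Serre duality provides the maps by which we shall correct the $u_m$.

\begin{Lemma}\label{dual}
There are maps $v_m\in\rad^2\cC(Z_m,Y_{m+1})$ and
$\omega_m\in\rad^3\cC(Z_m,Y_m)$ for $m\ge0$, with $\omega_0=\delta$, such that
the following holds in $\cC$.
\begin{enumerate}
\item[(a)] The composite of $\omega_m$ with a radical map, on either side, is
zero.
\item[(b)] For radical $f\colon M\to Z_m$ one has $v_mf=c(f)\omega_{m+1}$ if
$M=Z_{m+1}$, and $v_mf=0$ otherwise.
\item[(c)] For radical $g\colon Y_{m+1}\to M$ one has $gv_m=c(g)\omega_m$ if
$M=Y_m$, and $gv_m=0$ otherwise.
\end{enumerate}
\end{Lemma}

\begin{proof}
The space $\cC(Z_m,Y_m)$ is dual to $\cC(Z_m,Z_m)$. Let $\Sigma_m$ be the line in
it which is orthogonal to the radical. Its elements have property (a), and
$\Sigma_0=K\delta$.

The space $\cC(Z_m,Y_{m+1})$ is dual to $\cC(Z_{m+1},Z_m)$. Let $v_m$ correspond
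to the linear form $c$. If $f\colon M\to Z_m$ is radical, then $v_mf$ corresponds
to the form $x\mapsto c(fx)$ on $\cC(Z_{m+1},M)$. As $c$ vanishes on $\rad^2$,
this form is zero unless $M=Z_{m+1}$. In that case $v_mf=c(f)\,v_md_{m+1}$, and
$v_md_{m+1}$ spans $\Sigma_{m+1}$.

A radical map $g$ starting in $Y_{m+1}$ has the form $\Omega(g')$ for a radical
map $g'\colon Z_{m+1}\to M'$. Then $gv_m$ corresponds to the form
$x\mapsto c(xg')$ on $\cC(M',Z_m)$. This form is zero unless $M'=Z_m$. In that
case $gv_m=c(g)\,d_m'v_m$, and $d_m'v_m$ spans $\Sigma_m$.

Now rescale $v_0,v_1,\dots$ in turn so that $d_0'v_0=\delta$ and
$d_m'v_m=v_{m-1}d_m$ for $m\ge1$. With $\omega_m=d_m'v_m$, statements (a)--(c)
hold.

Finally, consider the irreducible map $Y_{m+1}\to N$, where $N$ has quasi-length
$m+3$. By (c) its composite with $v_m$ is zero. The Auslander--Reiten triangle
ending in $N$ shows that $v_m$ factors through an irreducible map
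$\tau N\to Y_{m+1}$. Since $\tau N\not\cong Z_m$, we have $v_m\in\rad^2$, and so
$\omega_m\in\rad^3$.
\end{proof}

\subsection{The equivalence and its consequences}

\begin{proof}[Proof of Theorem~\ref{thmC}]
For a morphism $f$ of $\cD$, let $\ol f$ be its image in $\cC$, and define a
morphism $D(f)$ of $\cC$ with the same source and target by
$$D(f)=\begin{cases}
c(f)\,v_m&\text{if }f\in\cD(Z_m,Y_{m+1}),\\
\ell_m(f)\,\omega_m&\text{if }f\in\cD(Z_m,Y_m),\\
0&\text{otherwise.}\end{cases}$$
We claim that for all $f\colon L\to M$ and $g\colon M\to N$,
\begin{equation}\label{leibniz}
D(gf)=\ol g\,D(f)+D(g)\,\ol f,\qquad D(g)D(f)=0.
\end{equation}
The second identity holds because $M$ cannot be both some $Y_m$ and some $Z_l$.
The first is clear if $f$ or $g$ is a scalar multiple of an identity, so we may
assume that both are radical. Then $gf\in\rad^2$, and Lemma~\ref{ell} shows that
$D(gf)=c(g)c(f)\omega_m$ if $(L,M,N)$ is
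$$(Z_m,Y_{m+1},Y_m)\qquad\text{or}\qquad(Z_m,Z_{m-1},Y_m),$$
and that $D(gf)=0$ otherwise. By Lemma~\ref{dual}, the term $\ol gD(f)$ equals
$c(g)c(f)\omega_m$ for the first triple and is zero in all other cases. The term
$D(g)\ol f$ equals $c(g)c(f)\omega_m$ for the second triple and is zero in all
other cases. This proves \eqref{leibniz}.

Therefore $G(f)=\ol f+D(f)$ defines a $K$-linear functor $G\colon\cD\to\cC$ which
is the identity on objects. We have $G(\theta)=\omega_0=\delta$ and
$G(\delta)=\delta$, so $G(\theta+\delta)=0$. By Lemma~\ref{ideals}, $G$ induces a
functor $\cC'\to\cC$, and this functor is bijective on $\cC'(Z_0,Y_0)=K\delta$.
On every other morphism space it is $\id+D$. There $D^2=0$, since $c$ vanishes on
$\rad^2$ and $\ell_m$ vanishes on $\rad^3$. So $\cC'\to\cC$ is an isomorphism,
and it extends to an equivalence $\smod A'\to\smod A$ fixing the simple modules.

By Theorem~\ref{thmA}(b), there is no stable equivalence of Morita type between
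$A'$ and $A$.
\end{proof}

\begin{Remark}
The algebras $A$ and $A'$ have different $\dim HH^1$ by Theorem~\ref{thmA}. Their
first K\"ulshammer spaces also have different dimensions modulo commutators, by
\cite[Theorem 1.2]{HZ}. So neither number is an invariant of the stable category
of a symmetric algebra. Linckelmann \cite{Li} proved that connected non-simple
selfinjective algebras are Morita equivalent if there is a stable equivalence of
Morita type between them which preserves simple modules. Theorem~\ref{thmC} shows
that the hypothesis of Morita type cannot be omitted there, even for symmetric
algebras over an algebraically closed field.
\end{Remark}

\begin{Example}
(1) {\bf The case $n=2$.} The two algebras are the standard and the non-standard
representation-finite algebra of type $(D_6,1/3,1)$, and they are not stably
equivalent \cite{Rd,As}. So the hypothesis $n\ge3$ in Theorem~\ref{thmC} is
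necessary.

(2) {\bf The case $n=3$.} The algebras $L_3^{X^0}$, $L_3^{X^2}$ and $L_3^{X^4}$
form three classes for derived equivalence and for stable equivalence of Morita
type. For stable equivalence they form exactly two classes, namely
$\{L_3^{X^0}\}$ and $\{L_3^{X^2},L_3^{X^4}\}$. Thus the pair left open in
\cite{HZ} is not even stably equivalent.

(3) {\bf The case $n=5$.} For the pair $L_5^{X^4}$, $L_5^{X^6}$ left open in
\cite{HZ}, the spaces $HH^1$ have dimensions $8$ and $9$. These algebras are
neither derived equivalent nor stably equivalent of Morita type.
\end{Example}

\begin{Remark}\label{open}
For $n\ge4$ we have not determined which of the algebras $L_n^{X^{2j}}$ with
$2j+2\ge n$ are stably equivalent to one another, apart from the pair in
Theorem~\ref{thmC}. We also do not know whether the equivalence of
Theorem~\ref{thmC} can be chosen to preserve triangles.
\end{Remark}

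\begin{thebibliography}{99}

\bibitem{AK} D.~Al-Kadi, \emph{Distinguishing derived equivalence classes using
the second Hochschild cohomology group}, arXiv:0912.2971.

\bibitem{AJ} E.~Andreu Juan, \emph{The Hochschild cohomology ring of
preprojective algebras of type $\mathbb L_n$}, arXiv:1010.2790.

\bibitem{AJS} E.~Andreu Juan and M.~Saor\'{\i}n, \emph{The Hochschild cohomology
ring of preprojective algebras of type $\mathbb L_n$ over a field of
characteristic $2$}, Comm. Algebra.

\bibitem{As} H.~Asashiba, \emph{The derived equivalence classification of
representation-finite selfinjective algebras}, J. Algebra 214 (1999), 182--221.

\bibitem{ARS} M.~Auslander, I.~Reiten and S.~O.~Smal\o, \emph{Representation
theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem{BES1} J.~Bia\l kowski, K.~Erdmann and A.~Skowro\'nski, \emph{Deformed
preprojective algebras of generalized Dynkin type}, Trans. Amer. Math. Soc. 359
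(2007), 2625--2650.

\bibitem{BES2} J.~Bia\l kowski, K.~Erdmann and A.~Skowro\'nski, \emph{Deformed
preprojective algebras of generalized Dynkin type $\mathbb L_n$: classification
and symmetricity}, J. Algebra 345 (2011), 150--170.

\bibitem{BK} M.~C.~R.~Butler and A.~D.~King, \emph{Minimal resolutions of
algebras}, J. Algebra 212 (1999), 323--362.

\bibitem{CLLX} P.~Chen, N.~Li, Y.~Liu and B.~Xing, \emph{Brauer graph algebras
are closed under stable equivalence of Morita type}, arXiv:2608.14253.

\bibitem{Du} A.~Dugas, \emph{On periodicity in bounded projective resolutions},
arXiv:1203.2408.

\bibitem{Eu} C.-H.~Eu, \emph{Hochschild and cyclic (co)homology of preprojective
algebras of quivers of type $T$}, arXiv:0710.4176.

\bibitem{HPR} D.~Happel, U.~Preiser and C.~M.~Ringel, \emph{Vinberg's
characterization of Dynkin diagrams using subadditive functions with application
to $DTr$-periodic modules}, Lecture Notes in Math. 832, Springer, 1980, 280--294.

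\bibitem{HZ} T.~Holm and A.~Zimmermann, \emph{Deformed preprojective algebras of
type $L$: K\"ulshammer spaces and derived equivalences}, arXiv:1010.0178.

\bibitem{Li} M.~Linckelmann, \emph{Stable equivalences of Morita type for
self-injective algebras and $p$-groups}, Math. Z. 223 (1996), 87--100.

\bibitem{Po} Z.~Pogorza\l y, \emph{Invariance of Hochschild cohomology algebras
under stable equivalences of Morita type}, J. Math. Soc. Japan 53 (2001),
913--918.

\bibitem{Re} I.~Reiten, \emph{Stable equivalence of self-injective algebras},
J. Algebra 40 (1976), 64--74.

\bibitem{Ri} J.~Rickard, \emph{Derived equivalences as derived functors},
J. London Math. Soc. 43 (1991), 37--48.

\bibitem{Rd} C.~Riedtmann, \emph{Representation-finite selfinjective algebras of
class $D_n$}, Compositio Math. 49 (1983), 231--282.

\bibitem{SY} A.~Skowro\'nski and K.~Yamagata, \emph{Stable equivalence of
selfinjective algebras of tilted type}, Arch. Math. 70 (1998), 341--350.

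\bibitem{Ta} R.~Taillefer, \emph{First Hochschild cohomology group and stable
equivalence classification of Morita type of some tame symmetric algebras},
arXiv:1706.10044.

\bibitem{Xi} C.~C.~Xi, \emph{Stable equivalences of adjoint type}, Forum Math. 20
(2008), 81--97.

\end{thebibliography}

\end{document}
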